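\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Th}{\mathfrak{Th}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title{Rationality of the universal theta divisor in genus at most nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
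Let $\Th_g$ be the universal theta divisor over the moduli space of curves of genus $g$. Farkas and Verra proved that it is unirational for $g\leq 9$ and of general type for $g\geq 12$. We prove that $\Th_g$ is rational for all $2\leq g\leq 9$, over any field of characteristic zero. In genus $7$, $8$ and $9$ we use kernels of equivariant maps of vector bundles to pass birationally from configurations of points on Mukai's homogeneous varieties to simpler quotients. As a consequence, curves of genus $3\leq g\leq 9$ with an effective divisor of degree $g-1$ satisfy weak approximation over number fields.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\geq 2$. Its theta divisor is
$$W_{g-1}(C):=\{L\in \mathrm{Pic}^{g-1}(C)\mid h^0(L)\geq 1\}.$$
As $C$ varies, these divisors form the {\it universal theta divisor} $\Th_g\to\cM_g$, a coarse moduli space of dimension $4g-4$. A general $L\in W_{g-1}(C)$ has only one effective divisor, so $\Th_g$ is birational to $\cM_{g,g-1}/\fS_{g-1}$.

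\smallskip

\noindent{\bf Background.} The space $\cM_g$ is rational for $g\leq 6$ by work of Igusa, Shepherd-Barron and Katsylo; see the survey \cite{Ver}. Its stable rationality for $g\leq 10$ was obtained recently in \cite{SR}. Rationality of spaces of curves with ordered marked points was proved in genus at most $5$ by Casnati and Fontanari \cite{CF}, and in genus $6$ by Ballico, Casnati and Fontanari \cite{BCF}. The birational geometry of $\Th_g$ was studied by Farkas and Verra \cite{FV}. They showed that it is unirational for $g\leq 9$, uniruled for $g\leq 11$ and of general type for $g\geq 12$. For $7\leq g\leq 9$, unirationality comes from Mukai's description of a general canonical curve as a linear section of a homogeneous variety $X$ (\cite{Mu1}, \cite{Mu2}, \cite{Mu3}).

\smallskip

\noindent{\bf Objective.} We decide whether $\Th_g$ is rational throughout the range in which \cite{FV} proves it unirational. The general fibre of $\Th_g\to\cM_g$ is of general type, so results on $\cM_g$ do not answer this question. The points are also unordered, so none of them can be singled out to reduce the automorphism group $G$ of $X$.

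Mukai's theorem presents $\Th_g$ as a Severi--Brauer fibration of relative dimension $9$, $7$ or $5$ over $\Sym^{g-1}(X)/G$. Only this many parameters can be used to simplify the base without losing control of the birational type. We exchange the fibres for other varieties of the same dimension, using kernels of equivariant maps of vector bundles. In genus $7$ and $9$ this reduces $G$ to a parabolic subgroup, and new linear fibres appear which allow the process to continue. In genus $8$ it leads to a Gale transform of seven lines in $\PP^5$.

\smallskip

\noindent{\bf Main results.} Our main theorem is the following.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic zero. Then $\Th_g$ is rational over $k$ for all $2\leq g\leq 9$.
\end{theorem}

It has the following immediate consequence.

\begin{corollary}\label{cor}
Let $3\leq g\leq 9$, and let $\Th_g^\circ$ be the moduli space of pairs $(C,D)$, where $C$ is a smooth curve of genus $g$ with no non-trivial geometric automorphisms and $D$ is a reduced effective divisor of degree $g-1$.
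\begin{itemize}
\item[(1)] There is a family of such pairs over an open subset of $\A^{4g-4}_{\mathbb{Q}}$ in which a general complex pair occurs exactly once.
\item[(2)] $\Th_g^\circ$ satisfies weak approximation over every number field.
\end{itemize}
\end{corollary}

We do not settle the cases $g=10$ and $g=11$.

\smallskip

\noindent{\bf Organization.} Section \ref{2} collects the tools for comparing quotients. In Section \ref{3} we describe $\Th_g$ by configurations of points on Mukai's varieties, and check that general configurations have no symmetries. The main results are proved in Section \ref{4}.

\smallskip

\noindent{\bf Notation and conventions.} We work over a field $k$ of characteristic zero. Varieties are geometrically integral, groups are linear algebraic, and classical groups are split. If $G$ acts on $Y$, then $Y/G$ is any variety with function field $k(Y)^G$. The action is {\it generically free} if a general geometric point has trivial stabilizer. Transitivity also refers to geometric points. We write $\sim$ for birational equivalence and $\sim_G$ for its equivariant version. Bundles, and maps between them, need only be defined on a dense invariant open set. $\PP(E)$ is the space of lines in $E$. A factor $\A^m$ carries the trivial action unless stated otherwise. We write $R_n$ for the permutation representation of $\fS_n$; thus $R_n/\fS_n\sim\A^n$.

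\section{Equivariant bundles and rational quotients}\label{2}

The tools in this section are standard, and we include short proofs of the forms we need. The first two are the slice lemma and the no-name lemma (see \cite{BK}, \cite{CGR}).

\begin{lemma}\label{slice}
Let $Y\dashrightarrow G/H$ be a $G$-equivariant map whose fibre $Y_0$ over the base point is a variety. Then $Y/G\sim Y_0/H$.
\end{lemma}

\begin{proof}
The domain of the map is $G\times^HY_0$.
\end{proof}

\begin{lemma}\label{noname}
Assume that $G$ acts generically freely on $Y$.
\begin{itemize}
\item[(1)] Every $G$-vector bundle on $Y$ has a basis of invariant rational sections. In particular, invariant sections are Zariski dense in its generic fibre.
\item[(2)] If $Y'\to Y$ is an equivariant affine bundle of rank $r$, then $Y'\sim_GY\times\A^r$.
\end{itemize}
\end{lemma}

\begin{proof}
After shrinking, $Y\to Y/G$ is a $G$-torsor. The bundles descend to a vector space and an affine space over the infinite field $k(Y)^G$. The former has a basis and the latter has a point.
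\end{proof}

Let $Z\subseteq G$ be a central subgroup acting trivially on $Y$, and let $\chi$ be a character of $Z$. A {\it $\chi$-bundle} is a $G$-vector bundle on which $Z$ acts through $\chi$. The next lemma is an equivariant form of classical facts about Severi--Brauer varieties (compare \cite{Roq}).

\begin{lemma}\label{euclid}
Assume that $G/Z$ acts generically freely on $Y$. Let $E$ and $F$ be $\chi$-bundles of ranks $r\geq s\geq 1$. Then
\begin{itemize}
\item[(1)] there is an equivariant surjection $E\to F$,
\item[(2)] $\PP(E)\sim_G\PP(F)\times\A^{r-s}$ over $Y$,
\item[(3)] there is a $\chi$-bundle of rank $\gcd(r,s)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{noname} (1) to the $G/Z$-bundle $\Hom(E,F)$.

(2) Let $E'$ be the kernel of the surjection. The projection $\PP(E)\setminus\PP(E')\to\PP(F)$ is an affine bundle under $\Hom(\mathcal{O}(-1),E')$, so Lemma \ref{noname} (2) applies.

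(3) $E'$ is a $\chi$-bundle of rank $r-s$. Iterate, following the Euclidean algorithm.
\end{proof}

\begin{lemma}\label{symfree}
Let $G$ act on $X$ and let $n\geq 5$. If $G$ acts generically freely on $X^n$ and $(n-1)\dim X>\dim G$, then $G\times\fS_n$ acts generically freely on $X^n$.
\end{lemma}

\begin{proof}
It suffices to show that $\fS_n$ acts faithfully on $k(X^n)^G$. Otherwise the kernel contains the alternating group. Using a $3$-cycle, we find that every $f\in k(X^{n-1})^G$ satisfies
$$f(x_1,\dots,x_{n-3},x,y)=f(x_1,\dots,x_{n-3},y,z).$$
So $f$ is independent of its last argument. The field $k(X^{n-1})^G$ is stable under permutations of the arguments, so it consists of constants. This contradicts $(n-1)\dim X>\dim G$.
\end{proof}

The last lemma combines results of Mattuck \cite{Mat} and Miyata \cite{Miy}.

\begin{lemma}\label{interp}
\begin{itemize}
\item[(1)] Symmetric powers of a rational variety are rational.
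\item[(2)] If a split connected solvable group $B$ acts on $\A^m$ by affine transformations, then $((\A^m)^n\times R_n)/(B\times\fS_n)$ is rational.
\end{itemize}
\end{lemma}

\begin{proof}
Given $y_i\in\A^m$ and distinct scalars $t_1,\dots,t_n$, there is a unique polynomial $y(t)$ of degree less than $n$ with $y(t_i)=y_i$. Hence
$$((\A^m)^n\times R_n)/\fS_n\sim\A^{mn}\times R_n/\fS_n.$$
The left side is $\Sym^n(\A^{m+1})$, which proves (1).

In (2), the induced action of $B$ on $\A^{mn}$ is affine, so it is triangular in suitable coordinates. Miyata's lemma \cite{Miy} says that if a group $\Gamma$ acts on $K[x]$ preserving the field $K$, then $K(x)^\Gamma$ is either $K^\Gamma$ or a simple transcendental extension of it. Apply this to the dense subgroup $B(k)$, one coordinate at a time.
\end{proof}

\section{Configurations of points on Mukai varieties}\label{3}

Throughout this section $7\leq g\leq 9$. The variety $X\subset\PP(V)$ and the adjoint group $G$ acting on it are given by the table below. The space $W$ carries a quadratic form when $g=7$ and a symplectic form when $g=9$.

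\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c}
\hline
$g$&$\dim W$&$X$&$\dim X$&$V$&$\dim V$&$G$&$\dim G$\\
\hline\hline
$7$&$10$&$\mathrm{OG}^+(5,W)$&$10$&half-spin&$16$&$\mathrm{PSO}(W)$&$45$\\
$8$&$6$&$\Gr(2,W)$&$8$&$\bigwedge^2W$&$15$&$\PGL(W)$&$35$\\
$9$&$6$&$\mathrm{LG}(3,W)$&$6$&$\bigwedge^3_0W$&$14$&$\mathrm{PSp}(W)$&$21$\\
\hline
\end{tabular}
\end{center}

\begin{theorem}[Mukai; \cite{Mu2} for $g=7$, \cite{Mu1} for $g=8$, \cite{Mu3} for $g=9$]\label{mukai}
For general $B\in\Gr(g,V)$, the section $X\cap\PP(B)$ is a canonical curve of genus $g$. A general complex curve of genus $g$ arises in this way, and two general sections are isomorphic if and only if they are $G$-equivalent.
\end{theorem}

Let $\cA\subset V\otimes\mathcal{O}$ be the bundle of rank $g-1$ on $\Sym^{g-1}(X)$ whose fibre at a configuration is its linear span. The next description is the one behind the known unirationality results (see \cite{FV}, \cite{Ver}).

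\begin{proposition}\label{model}
$\Th_g\sim\PP(V/\cA)/G$. The rank of $V/\cA$ is $10$, $8$, $6$ for $g=7$, $8$, $9$ respectively.
\end{proposition}

\begin{proof}
The variety $\PP(V/\cA)$ parametrizes pairs $(D,B)$, where $D\subset X$ consists of $g-1$ independent points and $B\in\Gr(g,V)$ contains their span. General sets of $g-1$ points on a canonical curve are independent. Hence $(D,B)\mapsto(X\cap\PP(B),D)$ is a dominant map to $\cM_{g,g-1}/\fS_{g-1}$.

Suppose that two general pairs have the same image. By Theorem \ref{mukai}, an element of $G$ carries one curve to the other. A general curve has no non-trivial automorphisms, so this element also matches the divisors. Thus the general fibres are $G$-orbits. The induced map from the quotient is defined over $\mathbb{Q}$ and birational over $\mathbb{C}$, so it is birational over $k$.
\end{proof}

\begin{proposition}\label{free}
$G$ acts generically freely on $\Sym^{g-1}(X)$.
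\end{proposition}

\begin{proof}
In each case $(g-2)\dim X>\dim G$. By Lemma \ref{symfree}, it suffices to show that an element $\gamma\in G$ fixing general subspaces $U_1,\dots,U_{g-1}\in X$ is trivial.

Let $g=7$ and lift $\gamma$ to $\mathrm{SO}(W)$. Each intersection $\ell_{ij}=U_i\cap U_j$ is a line, on which $\gamma$ acts by a scalar $\lambda_{ij}$. For disjoint pairs of indices, $\ell_{ij}$ and $\ell_{pq}$ are independent general isotropic lines. They are not orthogonal, so $\lambda_{ij}\lambda_{pq}=1$. The disjointness graph on pairs in $\{1,\dots,6\}$ is connected and contains a triangle. Hence the $\lambda_{ij}$ are all equal to $1$ or all equal to $-1$. For fixed $i$, the five lines $\ell_{ij}$ are general in $U_i$ and so span it. The $U_i$ span $W$, so $\gamma=\pm1$.

Let $g=8$. Then $W=U_1\oplus U_2\oplus U_3$, and $U_4$ identifies the three summands. The stabilizer of these four subspaces is $\PGL_2$. The subspace $U_5$ is the graph of a general pair of $2\times2$ matrices, and only scalars commute with such a pair.

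Let $g=9$. The Lagrangians transverse to $U_1$ form a six-dimensional vector space with origin $U_2$, on which $\gamma$ acts linearly. It fixes the basis $U_3,\dots,U_8$, so it acts trivially on $X$.
\end{proof}

\section{Rationality of the universal theta divisor}\label{4}

We treat the three Mukai cases in order of difficulty, and then the lower genera.

\subsection{Genus eight} The main step is a Gale transform. It is a matrix version of the reductions used by Schofield \cite{Sch} and Florence \cite{Flo}.

\begin{theorem}\label{g8}
$\Th_8\sim\A^7\times\mathrm{Mat}_2^{\oplus6}/\PGL_2$, where $\PGL_2$ acts by simultaneous conjugation. In particular $\Th_8$ is rational.
\end{theorem}

\begin{proof}
The centre of $\GL(W)$ acts with weight $2$ on $V/\cA$. It also acts with weight $14-12=2$ on the line bundle $\det\cA\otimes(\det W)^{-2}$. By Propositions \ref{model} and \ref{free} and Lemmas \ref{euclid} and \ref{noname},
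\begin{equation}\label{e8}
\Th_8\sim\A^7\times\Sym^7(X)/G\sim(X^7\times R_7)/(G\times\fS_7).
\end{equation}
To a point $((U_i),t)\in X^7\times R_7$ we attach the map
$$\delta:\bigoplus_{i=1}^7U_i\to W\oplus W,\qquad(u_i)\mapsto\Big(\sum u_i,\ \sum t_iu_i\Big).$$
Let $\Omega$ be the open set where the $t_i$ are distinct, $\delta$ is surjective, and the two-dimensional space $\ker\delta$ projects isomorphically onto every $U_i$.

We claim that $\Omega$ is non-empty. Choose distinct $t_i$, write $W=k^2\otimes k^3$, and set
$$w_i=\frac{(1,t_i^2,t_i^4)}{\prod_{j\neq i}(t_i-t_j)},\qquad U_i=k^2\otimes w_i.$$
Then $\delta$ is the tensor product of $\mathrm{id}_{k^2}$ with the $6\times7$ matrix whose entries are $t_i^m/\prod_{j\neq i}(t_i-t_j)$ for $0\leq m\leq5$. This matrix has rank $6$, and by Lagrange interpolation its kernel is spanned by ${\bf 1}=(1,\dots,1)$. The claim follows.

Let $T$ be the $\fS_7$-bundle of rank $5$ on $R_7$ with fibres $T_t=k^7/\langle{\bf 1},t\rangle$. Let $\Phi$ be the total space of $\Hom(k^2\otimes T,W)$. A basis of $\ker\delta$ gives isomorphisms $\varphi_i:k^2\to U_i$ with $\sum\varphi_i=\sum t_i\varphi_i=0$, that is, a point of $\Phi$. This identifies the bundle of bases of $\ker\delta$ over $\Omega$ with an open subset of $\Phi$: the one where the $t_i$ are distinct, the $\varphi_i$ are injective and $\delta$ is surjective. By \eqref{e8},
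$$\Th_8\sim\Phi/(\GL_2\times\GL(W)\times\fS_7).$$
Lemma \ref{noname} (1) trivializes $T$ equivariantly, so
$$\Th_8\sim R_7/\fS_7\times\Hom(k^2\otimes k^5,W)/(\GL_2\times\GL(W)).$$
A general homomorphism is invertible on $k^2\otimes k^3$. The quotient by $\GL(W)$ is therefore $\Hom(k^2\otimes k^2,k^2\otimes k^3)=\mathrm{Mat}_2^{\oplus6}$, with $\GL_2$ acting by conjugation. This proves the first assertion.

The group $\PGL_2$ acts generically freely on pairs $(a,b)$ of matrices, with field of invariants $k(\mathrm{tr}\,a,\mathrm{tr}\,b,\det a,\det b,\mathrm{tr}\,ab)$, which is rational (see \cite{Pro}). Lemma \ref{noname} takes care of the other four matrices.
\end{proof}

\subsection{Genus nine} Here we exchange the fibre $\PP(V/\cA)$ for $\PP(W)$.

\begin{theorem}\label{g9}
$\Th_9$ is rational.
\end{theorem}

\begin{proof}
The bundles $V/\cA$ and $W\otimes\mathcal{O}$ both have rank $6$, and $-1\in\mathrm{Sp}(W)$ acts on both as $-1$. By Propositions \ref{model} and \ref{free} and Lemmas \ref{euclid} and \ref{slice},
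$$\Th_9\sim(\Sym^8(X)\times\PP(W))/G\sim X^8/(P\times\fS_8),$$
where $P\subset G$ is the stabilizer of a line $\langle e\rangle$.

Write $W=\langle e,f\rangle\perp W_0$ and put $Y=\mathrm{LG}(2,W_0)$. Let $\mathcal{Y}$ be the variety of affine planes in $W_0$ with direction in $Y$. A Lagrangian $U$ not containing $e$ determines the plane
$$\{w\in W_0\mid f+w+ae\in U\text{ for some }a\}\in\mathcal{Y}.$$
Conversely, the Lagrangians over a plane $w+L$ are spanned by $f+w+ae$ and the vectors $u+\lambda(u)e$ with $u\in L$. Isotropy determines the linear form $\lambda$, while $a$ is arbitrary. So $X$ is birationally a torsor over $\mathcal{Y}$ under the normal subgroup $\mathbb{G}_a\subset P$ of transvections along $e$. The quotient $P/\mathbb{G}_a=\mathrm{GSp}(W_0)\ltimes W_0$ acts on $\mathcal{Y}$ through affine maps of $W_0$.

Put $\Gamma=\mathrm{PSp}(W_0)\times\fS_8$. It acts generically freely on $Y^8$, by the argument used for $g=9$ in Proposition \ref{free}. No non-trivial translation or homothety preserves eight general planes, since their directions meet in zero and they have no common point. Hence $(P/\mathbb{G}_a)\times\fS_8$ acts generically freely on $\mathcal{Y}^8$.

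The map $X^8/\mathbb{G}_a\dashrightarrow\mathcal{Y}^8$ is an equivariant affine bundle of rank $7$, so Lemma \ref{noname} applies to it. The quotient of $\mathcal{Y}^8$ by translations and homotheties is $\PP(\cW)$, where $\cW$ is the bundle of rank $12$ on $Y^8$ with fibres
$$\cW_{(L_i)}=\Big(\bigoplus_{i=1}^8W_0/L_i\Big)\Big/W_0.$$
The centre of $\mathrm{GSp}(W_0)$ acts with weight one on both $\cW$ and $W_0$. By Lemma \ref{euclid},
$$\Th_9\sim\A^7\times\PP(\cW)/\Gamma\sim\A^{15}\times(Y^8\times\PP(W_0))/\Gamma.$$

Let $\ell$ be the tautological line bundle on $\PP(W_0)$. The variety of complete isotropic flags in $W_0$ is $\PP(\ell^\perp/\ell)$, and both $\ell^\perp/\ell$ and $\ell$ have weight one. So, over $Y^8$, Lemma \ref{euclid} lets us replace $\PP(W_0)\times\A^1$ by this flag variety. If $B\subset\mathrm{PSp}(W_0)$ is a Borel subgroup, Lemmas \ref{slice} and \ref{noname} give
$$\Th_9\sim\A^{14}\times Y^8/(B\times\fS_8)\sim\A^6\times(Y^8\times R_8)/(B\times\fS_8).$$
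The group $B$ fixes a Lagrangian. The Lagrangians transverse to it form an open subset $\A^3\subset Y$, on which $B$ acts by affine transformations. The conclusion follows from Lemma \ref{interp} (2).
\end{proof}

\subsection{Genus seven} Write $W=\langle e,f\rangle\perp W_0$, where $e,f$ is a hyperbolic pair. Let $Q_8\subset\PP(W)$ be the quadric of isotropic lines and $P\subset G$ the stabilizer of $\langle e\rangle$. The centre $\mu_4$ of $\mathrm{Spin}(W)$ acts on $V$ through a character $\chi$. We use the following classical facts about spinors (see \cite{Che} and \cite{Mu2}).
\begin{itemize}
\item[(A)] The ten quadrics defining $X$ give an equivariant morphism $\PP(V)\setminus X\to Q_8$.
\item[(B)] A family of maximal isotropic subspaces of $W_0$ is a smooth quadric $Q_6\subset\PP(V_0)$, where $V_0$ is a half-spin representation of $\mathrm{Spin}(W_0)$. Two distinct members meet in dimension $2$ if the corresponding points of $Q_6$ are orthogonal, and are transverse otherwise.
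\item[(C)] For $U\in X$ with $e\notin U$, the image of $U\cap e^\perp$ in $W_0=e^\perp/\langle e\rangle$ lies in one such family $Q_6$. The corresponding $V_0$ is a quotient of $V$ as a module over the preimage of $P$ in $\mathrm{Spin}(W)$.
\end{itemize}
As in genus nine, $U$ determines the affine subspace of those $w\in W_0$ with $f+w+ae\in U$ for some $a$. This time isotropy also determines $a$. Thus an open subset of $X$ is the variety of affine $4$-planes in $W_0$ with direction in $Q_6$. The group $P=\mathrm{GO}^+(W_0)\ltimes W_0$ acts on it through affine similitudes; here $\mathrm{GO}^+$ is the identity component of the similitude group $\mathrm{GO}$.

\begin{theorem}\label{g7}
$\Th_7\sim\A^6\times\Sym^2(\Gr(3,6))$. In particular $\Th_7$ is rational.
\end{theorem}

\begin{proof}
{\it Step 1: reduction to $P$.} On $\Sym^6(X)$, the bundles $V/\cA$ and $\cA$ are $\chi$-bundles of ranks $10$ and $6$. By Proposition \ref{free} and Lemma \ref{euclid}, there is a $\chi$-bundle $F$ of rank $2$, and $\PP(V/\cA)\sim_G\PP(F)\times\A^8$.

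On $\PP(F)$, the bundle $\Hom(\mathcal{O}(-1),V)$ is a $G$-bundle. By Lemma \ref{noname} (1), a general invariant section gives an equivariant map $\PP(F)\dashrightarrow\PP(V)\setminus X$. By (A) we obtain an equivariant family of isotropic lines $\ell\subset W$ over $\PP(F)$. The points of $Q_8$ not orthogonal to $\ell$ form an affine bundle under $\Hom(W/\ell^\perp,\ell^\perp/\ell)$. Hence $\PP(F)\times Q_8\sim_G\PP(F)\times\A^8$. By Proposition \ref{model} and Lemma \ref{slice},
\begin{equation}\label{e71}
\Th_7\sim(\PP(F)\times Q_8)/G\sim\PP(F)/P.
\end{equation}

{\it Step 2: reduction to a four-dimensional quadric.} Take six general points of $X$, viewed as affine $4$-planes. Their directions span a non-degenerate six-dimensional subspace $N\subset V_0$. The two isotropic lines of $N^\perp$ are members $T,T'$ of $Q_6$, and $W_0=T\oplus T'$ by (B). Again by (B), the quadric $Q_4=Q_6\cap\PP(N)$ is
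$$Q_4=\{\Pi\oplus\Pi'\mid\Pi\in\Gr(2,T)\},\qquad\Pi':=\Pi^\perp\cap T'.$$

The group $\mathrm{GO}^+(W_0)$ is transitive on unordered pairs $\{T,T'\}$ of transverse members of $Q_6$. Fix one such pair and let $H$ be its stabilizer. The subgroup $H^0=\GL(T)\times\Gm$ preserving $T$ has index two in $H$. Its centre $Z=\Gm^2$ scales $T$ and $T'$ separately, and
$$H/Z=\PGL(T)\rtimes\mathbb{Z}/2=\mathrm{Aut}(Q_4)=\mathrm{GO}(N)/\Gm.$$
Put $\Gamma=H/Z\times\fS_6$. Six general isotropic lines of $N$ are independent and pairwise non-orthogonal. If a similitude acts on them by scalars $\lambda_i$, then all the products $\lambda_i\lambda_j$ with $i\neq j$ agree, so it is a scalar. By Lemma \ref{symfree}, $\Gamma$ acts generically freely on $Q_4^6$.

Let $\nu$ be the multiplier character of $\mathrm{GO}(N)$. The representations $N$ and $\bigwedge^3N\otimes\nu^{-1}$ have central weight one and dimensions $6$ and $20$. By Lemma \ref{euclid} (3), there is a $(\mathrm{GO}(N)\times\fS_6)$-bundle $F'$ on $Q_4^6$ of rank $2$ and weight one.

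Let $Y\subset X^6$ be the variety of six affine $4$-planes with directions in $Q_4$. Apply Lemma \ref{slice} to the map sending a configuration to $\{T,T'\}$. Then \eqref{e71} becomes
$$\Th_7\sim\PP(F|_Y)/((H\ltimes W_0)\times\fS_6).$$
The $P$-translates of $Y$ are dense in $X^6$, so this group acts generically freely on $Y$. By (C), the preimage of $H\ltimes W_0$ in $\mathrm{Spin}(W)$ acts on $N$ by similitudes, with $\mu_4$ acting through $\chi$. So the pull-back of $F'$ to $Y$ is a $\chi$-bundle of rank $2$. By Lemma \ref{euclid} (2), we may use it in place of $F|_Y$.

The quotient of $Y$ by translations is the total space of $\cW\oplus\cW'$, where
$$\cW=\Big(\bigoplus_{i=1}^6T/\Pi_i\Big)\Big/T,\qquad\cW'=\Big(\bigoplus_{i=1}^6T'/\Pi_i'\Big)\Big/T'$$
are bundles of rank $8$ on $Q_4^6$. Dividing also by $Z$, and taking products over $Q_4^6$, we get
\begin{equation}\label{e72}
\Th_7\sim(\PP(F')\times\PP(\cW)\times\PP(\cW'))/\Gamma.
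\end{equation}

{\it Step 3: exchanging the fibres.} The group $Z$ acts on $\cW$ and on $T$ through the same character. Lemma \ref{euclid} (1) gives an $(H^0\times\fS_6)$-equivariant surjection $\cW\to T\otimes\mathcal{O}$. Conjugating it by an element of $H\setminus H^0$ gives a surjection $\cW'\to T'\otimes\mathcal{O}$, independent of the element chosen. Together they make $\PP(\cW)\times\PP(\cW')$ birationally a $\Gamma$-equivariant affine bundle of rank $8$ over $Q_4^6\times\PP(T)\times\PP(T')$.

By Lemma \ref{noname}, this affine bundle contributes a factor $\A^8$. We use four of these dimensions to replace $\PP(F')\times\A^4$ by $\PP(N)$, as Lemma \ref{euclid} (2) allows. Thus \eqref{e72} becomes
\begin{equation}\label{e73}
\Th_7\sim\A^4\times(Q_4^6\times\PP(N)\times\PP(T)\times\PP(T'))/\Gamma.
\end{equation}

{\it Step 4: matrices of rank three.} Six general isotropic lines are independent, so a vector of $N$ is uniquely a sum of vectors $x_i$ on these lines. Hence $Q_4^6\times\PP(N)$ is birational to the variety of six isotropic vectors $x_i\in N$, up to a common scalar. The spaces $\PP(T)$ and $\PP(T')$ parametrize the two families of planes in $Q_4$. Their product is therefore birational to the variety of unordered decompositions $N=I\oplus I'$ into isotropic subspaces.

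By Lemma \ref{slice} we may fix such a decomposition. Its stabilizer in $\mathrm{GO}(N)$ is $(\GL(I)\times\Gm)\rtimes\mathbb{Z}/2$. Write $x_i=u_i+u_i'$ with $u_i\in I$ and $u_i'\in I'$, and set
$$M=(\langle u_i,u_j'\rangle)_{1\leq i,j\leq6}.$$
The $x_i$ are isotropic exactly when $M$ has zero diagonal. When $M$ has rank $3$, its class up to scalars determines $(x_i)$ up to $\GL(I)\times\Gm$. The group $\mathbb{Z}/2$ transposes $M$, and $\fS_6$ permutes its rows and columns simultaneously.

Let $E,E'\in\Gr(3,R_6)$ be the column and row spaces of $M$, so that $M\in E\otimes E'$. The diagonal of $M$ is its image under the coordinatewise product
$$m:E\otimes E'\to R_6.$$
We claim that for general isotropic $x_i$, the matrix $M$ has rank $3$ and $m$ is surjective. Both conditions are open, so one example suffices. In dual bases of $I$ and $I'$, take
$$u_i=(1,t_i,t_i^2),\qquad u_i'=(-t_i-t_i^5,\,1,\,t_i^3)$$
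with distinct $t_i$. Then $\langle u_i,u_i'\rangle=0$, and $E=\langle1,t,t^2\rangle$ and $E'=\langle1,t^3,t+t^5\rangle$ are three-dimensional. The image of $m$ contains the basis $1,t,\dots,t^5$ of $R_6$, which proves the claim.

So the variety of classes $[M]$ is birational to $\PP(\ker m)$, where $\ker m$ is an equivariant bundle of rank $3$ on $\Gr(3,R_6)^2$. The finite group $\fS_6\times\mathbb{Z}/2$ acts faithfully on this base. By \eqref{e73} and Lemma \ref{noname},
$$\Th_7\sim\A^6\times\Gr(3,R_6)^2/(\fS_6\times\mathbb{Z}/2)\sim(R_6\times\Gr(3,R_6)^2)/(\fS_6\times\mathbb{Z}/2),$$
where $\mathbb{Z}/2$ interchanges the Grassmannians and acts trivially on $R_6$. Over a general $t\in R_6$, the invariant basis $1,t,\dots,t^5$ trivializes the action of $\fS_6$ on both Grassmannians. Hence $\Th_7\sim R_6/\fS_6\times\Sym^2(\Gr(3,6))$. This is rational by Lemma \ref{interp} (1).
\end{proof}

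\subsection{Genus at most six} Here the classical models of a general curve suffice.

\begin{proposition}\label{low}
$\Th_g$ is rational for $2\leq g\leq6$.
\end{proposition}

\begin{proof}
{\it Genus $2$.} The space $\Th_2$ parametrizes binary sextics together with a point of $\PP^1$. It is birational to the quotient of the space of sextics by a Borel subgroup of $\GL_2$. This is rational by Miyata's lemma, as in Lemma \ref{interp}.

{\it Genus $3$.} Put the two points of the plane quartic at $(1:0:0)$ and $(0:1:0)$, with tangent lines $y=0$ and $x=0$. The equation then lies in the span of the eleven monomials other than $x^4,y^4,x^3z,y^3z$, and the remaining group is $\Gm^3\rtimes\mathbb{Z}/2$. The invariants of $\Gm^3$ are generated by a lattice of Laurent monomials in the coefficients, which $\mathbb{Z}/2$ preserves. Every $\mathbb{Z}/2$-lattice is a sum of trivial, sign and regular lattices, and the involution $s\mapsto s^{-1}$ is linear in the coordinate $(s-1)/(s+1)$. So $\Th_3$ is birational to the quotient of a linear representation of $\mathbb{Z}/2$, which is rational.

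{\it Genus $4$.} The canonical curve lies on a unique quadric. We can take it to be $xy+yz+zx+w^2=0$, with $D$ the three coordinate points in the plane $w=0$. The stabilizer of these data is $\Gamma=\fS_3\times\mathbb{Z}/2$, where $\mathbb{Z}/2$ changes the sign of $w$. Thus $\Th_4\sim\PP(E)/\Gamma$, where $E$ is the space of cubics through $D$ modulo the quadric. The subrepresentation $\langle w^2x,w^2y,w^2z,w^3\rangle$ is the sum of a trivial line and a faithful reflection representation $E_0$. So $\PP(E)$ is equivariantly birational to a representation containing $E_0$. Since $E_0/\Gamma\sim\A^3$, Lemma \ref{noname} applies.

{\it Genus $5$.} The canonical curve is cut out by a net of quadrics in $x_0,\dots,x_4$. Take $D$ to be the coordinate points $p_1,\dots,p_4$. The tangent direction at $p_i$ is the kernel of the $3\times4$ matrix of coefficients of the monomials $x_ix_j$ with $j\neq i$. The column for $x_ix_0$ is arbitrary and occurs in no other such matrix. Hence the four tangent lines $\PP(L_i)$ are general, and the quadrics through $D$ with these tangent directions form a space of dimension $7$.

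The kernel $K$ of $\bigoplus L_i\to k^5$ has dimension $3$, and the kernels of the projections $K\to L_i$ are four general points $\ell_i\in\PP(K)$. They recover the lines, since $k^5=(\bigoplus K/\ell_i)/K$. So four general unordered lines form one orbit, whose stabilizer $\fS_4$ acts linearly on $K$ and on $k^5$. By Lemma \ref{slice}, $\Th_5$ is birational to the quotient by $\fS_4$ of the Grassmannian of $3$-planes in an equivariant bundle of rank $7$ on $\prod\PP(L_i)$. Moreover $\bigoplus L_i$ is birationally a vector bundle of rank $4$ on the same base. By Lemma \ref{noname},
$$\Th_5\sim\A^{12}\times\Big(\prod\PP(L_i)\Big)\Big/\fS_4\sim\A^4\times\Big(R_4\oplus\bigoplus L_i\Big)\Big/\fS_4\sim\A^{12}\times R_4/\fS_4.$$

{\it Genus $6$.} Let $S$ be the split quintic Del Pezzo surface, whose automorphism group is $\fS_5$. The moduli map induces $|-2K_S|/\fS_5\sim\cM_6$ (see \cite{SB}). As in Proposition \ref{model}, we get $\Th_6\sim\PP(E)/\fS_5$, where $E$ is the bundle of rank $11$ on $\Sym^5(S)$ with fibres $H^0(\mathcal{I}_D(-2K_S))$. By Lemma \ref{noname},
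$$\Th_6\sim\A^{10}\times\Sym^5(S)/\fS_5\sim\A^5\times(\Sym^5(S)\times R_5)/\fS_5.$$
The generic fibre of the last quotient over $R_5/\fS_5$ is the fifth symmetric power of a quintic Del Pezzo surface over $k(R_5)^{\fS_5}$. Every such surface is rational over its ground field, by the theorem of Enriques and Swinnerton-Dyer \cite{SD}. Lemma \ref{interp} (1) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Proposition \ref{low} with Theorems \ref{g7}, \ref{g8} and \ref{g9}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The space $\Th_g^\circ$ is smooth, carries a universal family, and is birational to $\Th_g$. By Theorem \ref{main}, it has a dense open subset isomorphic to an open subset of $\A^{4g-4}_{\mathbb{Q}}$, which proves (1). Weak approximation holds for affine space and is a birational invariant of smooth varieties, which proves (2).
\end{proof}

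Since $\Th_g$ is of general type for $g\geq12$, only two genera are not covered by Theorem \ref{main} and \cite{FV}. Our argument does not reach them, because it starts from Theorem \ref{mukai}.

\begin{question}
Is either $\Th_{10}$ or $\Th_{11}$ rational?
\end{question}

\end{document}
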